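\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PL}{\mathcal{P}^*(L)}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Tensor Berry--Esseen theorem]{Berry--Esseen theorem for tensor products of free variables}
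\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Berry--Esseen theorem for sums of tensor powers $a_k^{\otimes L}$ of free self-adjoint variables: the Kolmogorov distance between the normalized sum and its limiting law is at most the Lyapunov fraction times a constant depending only on $L$. The variables may be unbounded, have different distributions, and have arbitrary means. In particular, the central limit theorem of Lancien, Oliveira Santos and Youssef holds whenever the variance is finite, and it holds at the optimal rate $n^{-1/2}$ whenever the third moment is finite. For uniformly small variances, Lindeberg's condition is shown to be necessary and sufficient.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: introduction}

Voiculescu's Free Central Limit Theorem \cite{V85} is now known in the same precise form as the classical one. Let $\A$ be a von Neumann algebra with a faithful normal tracial state $\tau$. By a random variable we mean a self-adjoint element $a$ of $L^2(\A,\tau)$, possibly unbounded, and we write $\mu_a$ for its distribution. Random variables are free if the von Neumann algebras generated by their spectral projections are free. The Kolmogorov distance between two probability measures is
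\begin{align*}
    \Delta(\mu,\nu):=\sup_{x\in\R}\big|\mu((-\infty,x])-\nu((-\infty,x])\big|.
\end{align*}
If $b_1,\ldots,b_n$ are free and centered, and their variances add up to one, then
\begin{equation}\label{eq: free BE}
    \Delta(\mu_{b_1+\cdots+b_n},\mu_{sc})\le C\sum_{k\in[n]}\tau\big(\min(b_k^2,|b_k|^3)\big),
\end{equation}
where $\mu_{sc}$ is the standard semi-circle law. The rate $n^{-1/2}$ for identically distributed variables with a third moment is due to Chistyakov and G\"otze \cite{CG}. After further progress by Neufeld \cite{Neu}, the general inequality \eqref{eq: free BE} was recently proved by Maejima and Sakuma \cite{MS}.

Our aim is to obtain the same inequality for the sums
\begin{equation}\label{eq: tensor sum}
    \sum_{k\in[n]}\big(a_k^{\otimes L}-\tau(a_k)^L\big),
\end{equation}
where $a_1,\ldots,a_n$ are free, in the space $(\M,\varphi):=(\A^{\otimes L},\tau^{\otimes L})$. For $L=2$, these sums describe the spectrum of large random quantum channels with $n$ self-adjoint Kraus operators \cite{LSYchannels}. A rate of convergence thus says how many Kraus operators are needed before this spectrum takes its universal shape.

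Lancien, Oliveira Santos and Youssef \cite{LSY} considered $L=2$ and identically distributed $a_k$'s with mean $\lambda$, variance $\sigma^2$ and moments of all orders. They proved that \eqref{eq: tensor sum}, once normalized, converges in moments to
\begin{equation}\label{eq: mu q}
    \mu_q=\sqrt{q}\left(\tfrac{1}{\sqrt2}\mu_{sc}*\tfrac{1}{\sqrt2}\mu_{sc}\right)\boxplus\sqrt{1-q}\,\mu_{sc},\qquad q=\frac{2\lambda^2}{\sigma^2+2\lambda^2}.
\end{equation}
Here $t\mu$ is the dilation of $\mu$ by $t$, and $*$ and $\boxplus$ are the classical and free convolutions. Skoufranis \cite{Sko} gave another proof based on bi-free independence. Tensors of any order $L$ were then treated by Nechita and Park \cite{NP}, through tensor freeness, and by C\'ebron, Oliveira Santos and Youssef \cite{CSY}, through $\epsilon$-independence. All these results concern convergence of moments. To our knowledge, neither a Berry--Esseen inequality nor a limit theorem under a second moment assumption was available for $L\ge2$.

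To describe the limiting laws, let $\PL$ be the set of nonempty subsets of $[L]$, and call \textit{profile} a probability vector $v=(v_I)_{I\in\PL}$. Writing $P_2(p)$ for the set of pair partitions of $[p]$, we let $\mu_v$ be the compactly supported measure with moments
\begin{equation}\label{eq: moments mu v}
    \int x^p\dd\mu_v=\sum_{\pi\in P_2(p)}\ \sum_{(I_V)_{V\in\pi}}\ \prod_{V\in\pi}v_{I_V},
\end{equation}
where the inner sum runs over the labelings of the blocks by elements of $\PL$ in which crossing blocks have disjoint labels. This is the law of $\sum_I\sqrt{v_I}\,s_I$ for the $\epsilon$-independent semi-circular family of \cite[Corollary 1.5]{CSY}, where $s_I$ and $s_J$ are classically independent if $I\cap J=\varnothing$ and free otherwise. For $L=2$ and $v_{\{1\}}=v_{\{2\}}=q/2$, we have $\mu_v=\mu_q$; see \cite[Section 3]{LSY}.

Our main result reads as follows.

\begin{theorem}\label{th: main}
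    Let $L\ge1$, and let $a_1,\ldots,a_n$ be free random variables with means $\lambda_k$ and finite variances $\sigma_k^2$, not all zero. Denote
    \begin{align*}
        B^2:=\sum_{k\in[n]}\big((\sigma_k^2+\lambda_k^2)^L-\lambda_k^{2L}\big),\qquad
        v_I:=\frac{1}{B^2}\sum_{k\in[n]}\sigma_k^{2|I|}\lambda_k^{2(L-|I|)},
    \end{align*}
    and let $b_k:=(a_k^{\otimes L}-\lambda_k^L)/B$ and $S_n:=b_1+\cdots+b_n$. Then
    \begin{equation}\label{eq: main upper}
        \Delta(\mu_{S_n},\mu_v)\le C_L\sum_{k\in[n]}\varphi\big(\min(b_k^2,|b_k|^3)\big),
    \end{equation}
    where $C_L$ depends only on $L$. Conversely,
    \begin{equation}\label{eq: main lower}
        \sum_{k\in[n]}\varphi\big(\min(b_k^2,b_k^4)\big)\le C_L\Big(\Delta(\mu_{S_n},\mu_v)+\max_{k\in[n]}\varphi(b_k^2)\Big).
    \end{equation}
\end{theorem}

The case $L=1$ of \eqref{eq: main upper} is \eqref{eq: free BE}. For $L=2$, the constant is absolute and the limiting law is $\mu_q$ with $q=2B^{-2}\sum_k\sigma_k^2\lambda_k^2$. Inequality \eqref{eq: main lower} is in the spirit of the classical reverse inequality of Hall and Barbour \cite{HB}. We record the consequences for identically distributed variables and for triangular arrays.

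\begin{corollary}\label{cor: iid}
    Let $(a_k)_{k\ge1}$ be free copies of a random variable $a$ with finite nonzero variance, and let $b$ be the variable $a^{\otimes L}$ normalized to have mean zero and variance one. Then $\Delta(\mu_{S_n},\mu_v)\to0$, and
    \begin{align*}
        \Delta(\mu_{S_n},\mu_v)\le C_L\,\varphi(|b|^{2+s})\,n^{-s/2}\qquad\text{for all }0<s\le1\text{ and }n\ge1.
    \end{align*}
    The rate $n^{-1/2}$ is optimal: if $a$ is bounded and $\varphi(b^3)\ne0$, then $\inf_n\sqrt n\,\Delta(\mu_{S_n},\mu_v)>0$.
\end{corollary}

\begin{corollary}\label{cor: Lindeberg}
    Let the variables in Theorem~\ref{th: main}, and hence $v$, depend on $n$, and assume that $\max_k\varphi(b_k^2)\to0$. Then $\Delta(\mu_{S_n},\mu_v)\to0$ if and only if $\sum_k\varphi(b_k^2\1_{|b_k|>t})\to0$ for every $t>0$.
\end{corollary}

A truncated tensor power is no longer a tensor power, so we work with more general summands. Let $\A_1,\ldots,\A_n\subset\A$ be free von Neumann subalgebras and $\M_k:=\A_k^{\otimes L}$. An \textit{array} is a family of self-adjoint $b_k\in L^2(\M_k)$, $k\in[n]$, with $\varphi(b_k)=0$ and $\sum_k\varphi(b_k^2)=1$. Let $E_j$ be the conditional expectation on $\M$ that applies $\tau$ to the $j$-th leg. The profile of the array is defined through the Hoeffding decomposition:
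\begin{equation}\label{eq: profile}
    v_I:=\sum_{k\in[n]}\varphi\big((D_Ib_k)^2\big),\qquad D_I:=\prod_{j\in I}(1-E_j)\prod_{j\notin I}E_j.
\end{equation}

\begin{theorem}\label{th: general}
    There exists $c_L>0$ with the following property. Let $\alpha\in(0,1]$, and let $(b_k)$ be an array with sum $S$ and profile $v$ such that
    \begin{equation}\label{eq: nondegenerate}
        \min_{j\in[L]}v_{\{j\}}\ge\alpha\qquad\text{or}\qquad v_{[L]}\ge1-c_L.
    \end{equation}
    Then $\Delta(\mu_S,\mu_v)\le C_{L,\alpha}\sum_k\varphi\big(\min(b_k^2,|b_k|^3)\big)$, where $C_{L,\alpha}$ depends only on $L$ and $\alpha$.
\end{theorem}

Tensor powers always satisfy \eqref{eq: nondegenerate} with $\alpha$ depending only on $L$ (Lemma~\ref{lemma: dichotomy}). For general arrays some condition is needed (Remark~\ref{rem: counterexample}), although we do not claim that \eqref{eq: nondegenerate} is the weakest one. We have not tried to optimize the dependence on $L$.

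The main obstacle is that the $b_k$'s are not free, so the scalar $R$-transform and subordination arguments of \cite{CG,Neu,MS} do not apply. Operator-valued Berry--Esseen bounds exist \cite{BM}, but they lose powers of $\im z$ near the real axis. We instead interpolate between $S$ and its limit, as in Stein's method (see \cite{BC,DJ} for noncommutative versions), and differentiate $\varphi(\log(z-S))$ along the way. The derivative is bounded by the Lyapunov fraction times $M(z)^3$, where $M(z)$ is the largest norm of certain compressions of the resolvent. The heart of the proof is that $M(z)$ stays bounded until $\im z$ is of the order of the Lyapunov fraction. For this we construct an approximate version of Voiculescu's dual systems \cite{V98}. Deriving spectral regularity from commutator identities goes back to Putnam and Kato \cite{Kato}, and was done with exact dual systems in \cite{CS}. We combine these estimates with a truncation at a small fixed level, as in \cite{MS}.

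Section~\ref{sec: prelim} sets up the Hilbert space on which we work, and Section~\ref{sec: limit} collects what we need about $\mu_v$. In Section~\ref{sec: SD} we prove the estimate that controls the derivative, and in Section~\ref{sec: resolvent} we bound $M(z)$. The results stated above are deduced in Section~\ref{sec: proof}.

\section{Preliminaries and notations}\label{sec: prelim}

The letter $C$ and the symbol $O(\cdot)$ refer to constants that depend only on $L$. We write $\|x\|_p=\varphi(|x|^p)^{1/p}$, and $\|x\|$ for the operator norm. An array is \textit{bounded} if $b_k\in\M_k$ for all $k$. For $A\subseteq[L]$, let $E_A:=\prod_{j\in A}E_j$. The maps $D_I$, $I\subseteq[L]$, are orthogonal projections of $L^2(\M)$ that sum to the identity. They preserve each $\M_k$, and $\|D_Ix\|_p\le2^{|I|}\|x\|_p$ for $1\le p\le\infty$.

We may assume that $\A$ is generated by $\A_1,\ldots,\A_n$. Then, by \cite[Lecture 7]{NS},
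\begin{align*}
    L^2(\A)=\C\1\oplus\bigoplus_{m\ge1}\ \bigoplus_{k_1\ne k_2\ne\cdots\ne k_m}\K_{k_1}^\circ\otimes\cdots\otimes\K_{k_m}^\circ,
\end{align*}
where $\K_k:=L^2(\A_k)$ and $\K_k^\circ:=\K_k\ominus\C\1$. The summands are indexed by reduced \textit{words} $k_1\cdots k_m$, and $\C\1$ corresponds to the empty word. Let $H:=L^2(\M)=L^2(\A)^{\otimes L}$, with inner product $\langle x,y\rangle=\varphi(x^*y)$. An element $x\in\M$ acts on $H$ by left multiplication, and $\rho(x)$ denotes right multiplication by $x$.

For $k\in[n]$ and $j\in[L]$, we use the following commuting projections of $H$. Each is defined by a condition on the word in the $j$-th leg.
\begin{center}
\begin{tabular}{ll}
    $P_j$ & the word is empty;\\
    $\Pi_{k,j}$ & the word is empty or is the single letter $k$;\\
    $W_j$ & the word has length at most one;\\
    $Q^\ell_{k,j}$ & the word begins with $k$;\\
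    $Q^r_{k,j}$ & the word ends with $k$.
\end{tabular}
\end{center}
We also set $P_A:=\prod_{j\in A}P_j$ and $p_k:=1-\prod_{j\in[L]}(1-Q^\ell_{k,j})$. Note that $\sum_kp_k\le L$. The projection $P_j$ is the extension of $E_j$ to $H$. Likewise, $\Pi_{k,j}$ extends the conditional expectation $F_{k,j}$ onto the subalgebra with $\A_k$ in leg $j$ and $\A$ in the other legs, and $\|F_{k,j}(x)\|=\|\Pi_{k,j}x\Pi_{k,j}\|$.

Let $\M^{(k)}$ be the $L$-th tensor power of the algebra generated by $(\A_l)_{l\ne k}$. Multiplying a word that does not begin with $k$ by a centered element of $\A_k$ produces a word that does. Multiplying a word that begins with $k$ by a centered element of the algebra generated by the other $\A_l$'s produces one that does not. Hence, for $A\subseteq[L]$,
\begin{align}
    TxT&=E_A(x)T &&\text{if } x\in\M_k\text{ and } T=\prod_{j\in A}(1-Q^\ell_{k,j}),\label{eq: compression 1}\\
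    TxT&=E_A(x)T &&\text{if } x\in\M^{(k)}\text{ and } T=\prod_{j\in A}Q^\ell_{k,j}.\label{eq: compression 2}
\end{align}
The same formulas hold for right multiplications, with $Q^r$ in place of $Q^\ell$. In particular,
\begin{equation}\label{eq: product norm}
    \|x\xi\|_2=\|x\|_2\|\xi\|_2\qquad\text{for }x\in\M_k\text{ and }\xi\in\ker p_k.
\end{equation}
If $\K_k'$ is the span of the nonempty words that neither begin nor end with $k$, then
\begin{equation}\label{eq: bimodule}
    L^2(\A)=\K_k\oplus(\K_k\otimes\K_k'\otimes\K_k).
\end{equation}
On the second summand, the left and right multiplications by $\A_k$ act on the first and last factor, respectively. Thus $\Pi_{k,j}$ commutes with $\M_k$ and $\rho(\M_k)$, and
\begin{equation}\label{eq: commutator Q}
    [Q^r_{k,j},x]=[x,P_j]\,\Pi_{k,j}\quad\text{for }x\in\M_k,\qquad [Q^r_{k,j},x]=0\quad\text{for }x\in\M^{(k)}.
\end{equation}

The next lemma is a version with several legs of an inequality of Voiculescu \cite{V86}.

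\begin{lemma}\label{lemma: Khintchine}
    Let $x_k\in\M_k$, $s^2:=\sum_k\|x_k\|_2^2$ and $m:=\max_k\|x_k\|$. Then, for $\xi\in H$,
    \begin{align*}
        \Big(\sum_k\|x_k\xi\|_2^2\Big)^{1/2}\le(s+\sqrt L\,m)\|\xi\|_2.
    \end{align*}
    If moreover $\varphi(x_k)=0$ for all $k$, then $\|\sum_kx_k\|\le2\sqrt L\,s+Lm$.
\end{lemma}
\begin{proof}
    By \eqref{eq: product norm}, $\|x_k\xi\|_2\le\|x_k\|_2\|\xi\|_2+m\|p_k\xi\|_2$, and the first claim follows from $\sum_kp_k\le L$. If $x_k$ is centered, then $(1-p_k)x_k(1-p_k)=0$ by \eqref{eq: compression 1}. For unit vectors $\xi,\zeta$, we get
    \begin{align*}
        |\langle\zeta,x_k\xi\rangle|\le\|x_k\|_2\big(\|p_k\xi\|_2+\|p_k\zeta\|_2\big)+m\|p_k\xi\|_2\|p_k\zeta\|_2.
    \end{align*}
    It remains to sum over $k$ and use the Cauchy--Schwarz inequality.
\end{proof}

Given a bounded array with sum $S$, and $z\in\C$ with $\eta:=\im z>0$, we denote
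\begin{align*}
    \varepsilon:=\sum_{k\in[n]}\|b_k\|_3^3,\qquad R:=(z-S)^{-1},\qquad G:=\varphi(R),
\end{align*}
and
\begin{align*}
    M_0=M_0(z):=\max_{i,j\in[L]}\|P_iRP_j\|,\qquad M=M(z):=\max_{k\in[n]}\,\max_{i,j\in[L]}\|\Pi_{k,i}R\Pi_{k,j}\|.
\end{align*}
Both functions are continuous in $z$, and they do not change if $R$ is replaced by $R^*$. We have $|G|\le M_0\le M\le1/\eta$, and $\|E_I(R)\|\le M_0$ for $I\ne\varnothing$. Since $R^*-R=2\ii\eta R^*R=2\ii\eta RR^*$,
\begin{equation}\label{eq: Ward}
    \|RP_j\|^2=\|P_jR\|^2\le\|P_jRP_j\|/\eta.
\end{equation}
Finally, we will often use the identity $[T,R]=R[T,S]R$, valid for any bounded operator $T$ on $H$.

\section{Properties of the limiting measure}\label{sec: limit}

We first realize $\mu_v$ as a limit of sums of bounded arrays. This is a special case of the limit theorems in \cite{NP,CSY}, and we include the short proof.

\begin{proposition}\label{prop: model}
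    For every profile $v$ and every $N\ge1$, there is a bounded array $(b'_k)_{k\in[N]}$ with profile $v$ and $\max_k\|b_k'\|\le2^L/\sqrt N$, such that the moments of its sum $S_N'$ converge to the right-hand side of \eqref{eq: moments mu v} as $N\to\infty$. In particular, $\mu_v$ exists, is supported in $[-2\sqrt L,2\sqrt L]$, and is the weak limit of $\mu_{S_N'}$.
\end{proposition}
\begin{proof}
    Let $x_1,\ldots,x_N$ be the generators of the free product of $N$ copies of $\mathbb Z/2\mathbb Z$, seen in its group von Neumann algebra. Let $x_{k,I}$ be the tensor with $x_k$ in the legs of $I$ and $\1$ elsewhere, and set $b_k':=N^{-1/2}\sum_I\sqrt{v_I}\,x_{k,I}$. In the expansion of $\varphi((S_N')^p)$, the quantity $\varphi(x_{k_1,I_1}\cdots x_{k_p,I_p})$ equals $1$ if the product is the identity of the group in every leg, and $0$ otherwise. It vanishes if some index $k_m$ occurs only once. Among the other terms, those in which an index occurs at least three times contribute $o(1)$. If the indices form a pair partition, the quantity is $1$ exactly when paired positions carry the same set and crossing blocks carry disjoint sets. This gives \eqref{eq: moments mu v}. The other claims follow since $\limsup_N\|S_N'\|\le2\sqrt L$ by Lemma~\ref{lemma: Khintchine}.
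\end{proof}

The third moment of $\mu_v$ is zero, and its fourth moment is
\begin{align*}
    m_4(v):=2\Big(\sum_Iv_I\Big)^2+\sum_{I\cap J=\varnothing}v_Iv_J.
\end{align*}
Our lower bounds come from comparing these with the moments of a finite sum.

\begin{lemma}\label{lemma: moments}
    Let $b_k\in\M_k$ be self-adjoint and centered, not necessarily normalized. Let $S$ be their sum, and define $v$ by \eqref{eq: profile}. Then
    \begin{align*}
        \varphi(S^3)=\sum_k\varphi(b_k^3),\qquad\varphi(S^4)\ge m_4(v)+\sum_k\varphi(b_k^4)-3\sum_k\|b_k\|_2^4.
    \end{align*}
\end{lemma}
\begin{proof}
    We have $\varphi(xy)=\varphi(x)\varphi(y)$ for $x\in\M_k$ and $y\in\M^{(k)}$. Hence monomials in which an index occurs once have trace zero, which gives the first formula. For $k\ne l$, we have $\varphi(b_k^2b_l^2)=\|b_k\|_2^2\|b_l\|_2^2$. By freeness in each leg, $\varphi(D_Ib_k\,D_Jb_l\,D_{I'}b_k\,D_{J'}b_l)$ vanishes unless $I=I'$, $J=J'$ and $I\cap J=\varnothing$. Therefore
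    \begin{align*}
        \varphi(S^4)=\sum_k\varphi(b_k^4)+\sum_{k\ne l}\Big(2\|b_k\|_2^2\|b_l\|_2^2+\sum_{I\cap J=\varnothing}\|D_Ib_k\|_2^2\|D_Jb_l\|_2^2\Big).
    \end{align*}
    Adding the terms $k=l$, each of which is at most $3\|b_k\|_2^4$, turns the second sum into $m_4(v)$.
\end{proof}

We now check that the profiles of tensor powers satisfy \eqref{eq: nondegenerate}.

\begin{lemma}\label{lemma: dichotomy}
    In the setting of Theorem~\ref{th: main}, $(b_k)$ is an array with profile $v$. For every $c\in(0,1)$, either $v_{[L]}\ge1-c$ or $\min_jv_{\{j\}}\ge(2^{-L}c)^{L-1}$.
\end{lemma}
\begin{proof}
    The element $D_I(a_k^{\otimes L})$ is the tensor with $a_k-\lambda_k$ in the legs of $I$ and $\lambda_k$ elsewhere, which gives the first claim. For the second, we may assume that $L\ge2$. Write $v_I=w_{|I|}$. For $1\le m<L$, H\"older's inequality gives
    \begin{align*}
        w_m\le w_1^{\frac{L-m}{L-1}}w_L^{\frac{m-1}{L-1}}\le w_1^{\frac1{L-1}}.
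    \end{align*}
    Hence $1-v_{[L]}\le2^Lw_1^{1/(L-1)}$.
\end{proof}

\section{An approximate Schwinger--Dyson equation}\label{sec: SD}

A semi-circular variable $s$ with resolvent $R$ satisfies $\tau(sR)=\tau(s^2)\tau(R)^2$. In this section, we show that each summand of an array satisfies a tensor analogue of this identity, up to an error given by its third absolute moment.

\begin{proposition}\label{prop: SD}
    For every bounded array, every $z$ with $\im z>0$ and every $k\in[n]$,
    \begin{align*}
        \Big|\varphi(b_kR)-\sum_{I\in\PL}\|D_Ib_k\|_2^2\,\varphi\big(E_I(R)^2\big)\Big|\le CM(z)^3\|b_k\|_3^3.
    \end{align*}
\end{proposition}

We fix $k$ until the end of the section and drop it from the notation, writing $b$, $\Pi_j$, $F_j$, $Q_j^\ell$, $Q_j^r$, $\K$ and $\K'$. Let $\psi:=R\1$ and $\psi':=R^*\1$. The first lemma says that, once one leg is projected onto $\K$, the words of $\psi$ rarely begin or end with $k$.

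\begin{lemma}\label{lemma: boundary letters}
    For all $i,j\in[L]$, we have
    \begin{align*}
        \|\Pi_iQ_j^r\psi\|_2,\ \|\Pi_iQ_j^\ell\psi\|_2\le2M^2\|b\|_2,\qquad\|F_j(R)-E_j(R)\|_3\le2M^2\|b\|_3.
    \end{align*}
    The same bounds hold for $\psi'$ and $R^*$.
\end{lemma}
\begin{proof}
    Since $Q_j^r\1=0$, we get from \eqref{eq: commutator Q} that
    \begin{align*}
        Q_j^r\psi=R[Q_j^r,S]\psi=R[b,P_j]\Pi_j\psi=Rx,\qquad x:=bE_j(R)-E_j\big(bF_j(R)\big).
    \end{align*}
    Here $F_j(x)=x$, and $\|x\|_p\le2M\|b\|_p$ for every $p$. This gives $\|\Pi_iQ_j^r\psi\|_2\le M\|x\|_2\le2M^2\|b\|_2$. As $\Pi_jQ_j^r=\Pi_j-P_j$, it also gives $F_j(R)-E_j(R)=F_j(R)x$, and the bound in $L^3$ follows. The same argument applies to $R^*$. Finally, the isometry $\xi\mapsto\xi^*$ of $H$ commutes with $\Pi_i$, and it exchanges $\psi$ with $\psi'$ and $Q_j^r$ with $Q_j^\ell$.
\end{proof}

For $A\subseteq[L]$, define the projections
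\begin{align*}
    \Theta_A:=\prod_{j\in A}\Pi_j\prod_{j\notin A}(1-\Pi_j),\qquad\Xi:=\prod_{j\in[L]}(1-Q_j^\ell)(1-Q_j^r).
\end{align*}
By \eqref{eq: bimodule}, the range of $\Theta_A$ is $\K^{\otimes A}\otimes(\K\otimes\K'\otimes\K)^{\otimes A^c}$. The range of $\Xi\Theta_A$ is obtained by replacing each factor $\K$ with $\C\1$.

\begin{lemma}\label{lemma: bimodule}
    Let $\xi,\zeta\in\ran(\Xi\Theta_A)$, let $x,y\in\M_k$ be self-adjoint, and let $Y\in\M$. Then
    \begin{align}
        \langle\xi y,x\zeta\rangle&=\langle\xi,\zeta\rangle\,\varphi\big(E_{A^c}(y)E_{A^c}(x)\big),\label{eq: bim 1}\\
        \|P_A(x\xi y)\|_2&\le\|\xi\|_2\|x\|_2\|y\|_2,\label{eq: bim 2}\\
        |\langle\xi y,xY\rangle|&\le\|\xi\|_2\|x\|_3\|y\|_3\|Y\|_3.\label{eq: bim 3}
    \end{align}
\end{lemma}
\begin{proof}
    In the legs of $A$, the elements $x$ and $y$ act on the same factor $\K$. In the other legs they act on different factors, where each of them is paired with $\1$. This proves \eqref{eq: bim 1}.

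    Next, take an orthonormal basis $(e_m)$ of $\K^{\otimes A}$, and write $x=\sum_me_m\otimes x_m$ and $y=\sum_me_m^*\otimes y_m$ with $x_m,y_m\in\K^{\otimes A^c}$. Then $P_A(x\xi y)=\sum_mx_m\otimes\xi\otimes y_m$, and \eqref{eq: bim 2} follows from the Cauchy--Schwarz inequality.

    For \eqref{eq: bim 3}, write $x=x'x''$ with $x'=|x|^{3/4}$ and $x''=\operatorname{sgn}(x)|x|^{1/4}$, and similarly $y=y'y''$. Then $\langle\xi y,xY\rangle=\langle x'\xi y',x''Yy''\rangle$. By \eqref{eq: bim 1},
    \begin{align*}
        \|x'\xi y'\|_2^2=\langle\xi|y|^{3/2},|x|^{3/2}\xi\rangle\le\|\xi\|_2^2\|x\|_3^{3/2}\|y\|_3^{3/2}.
    \end{align*}
    By H\"older's inequality, $\|x''Yy''\|_2\le\|x''\|_{12}\|Y\|_3\|y''\|_{12}=\|x\|_3^{1/4}\|Y\|_3\|y\|_3^{1/4}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: SD}]
    Fix $I\in\PL$ and let $y:=D_Ib$. Since $b=\sum_{I\in\PL}D_Ib$, it suffices to prove that
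    \begin{equation}\label{eq: SD goal}
        \varphi(yR)\approx\|y\|_2^2\,\varphi\big(E_I(R)^2\big),
    \end{equation}
    where $\approx$ means equality up to $O(M^3\|b\|_3^3)$. Write $\sigma:=\|b\|_2\le\|b\|_3$.

    \textit{Step 1: a commutator formula.} Consider the right creation operator
    \begin{align*}
        r:=\rho(y)\prod_{j\in I}(1-Q_j^r).
    \end{align*}
    By the right version of \eqref{eq: compression 1}, $\|r\|\le\|y\|_2\le\sigma$. We have $r\xi=\xi y$ for $\xi\in\ran\Xi$. The words in the range of $r$ end with $k$ in the legs of $I$, so $r^*\Xi=0$. In particular, $r\1=y$ and $r^*\1=0$. Moreover, $r$ commutes with $S-b$ by \eqref{eq: commutator Q}. Therefore
    \begin{align*}
        \varphi(yR)=\langle\1,[r^*,R]\1\rangle=\langle\psi',[r^*,b]\psi\rangle.
    \end{align*}
    The operator $[r^*,b]$ commutes with each $\Theta_A$, and it vanishes on $\ran\Theta_\varnothing$ by \eqref{eq: commutator Q}. With $\psi_A:=\Theta_A\psi$ and $\psi_A':=\Theta_A\psi'$, we obtain
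    \begin{equation}\label{eq: sectors}
        \varphi(yR)=\sum_{A\ne\varnothing}\big(\langle r\psi_A',b\psi_A\rangle-\langle b\psi_A',r^*\psi_A\rangle\big).
    \end{equation}

    \textit{Step 2: removing the letters $k$ at the ends of the words.} Fix $A\ne\varnothing$, and set $\xi_A:=\Xi\psi_A$ and $\xi_A':=\Xi\psi_A'$. The vectors $\psi_A$ and $\psi_A'$ are elements of $\M$ with operator norm at most $2^LM$, because $\Theta_A$ contains a factor $\Pi_j$. Together with Lemma~\ref{lemma: boundary letters}, this gives
    \begin{equation}\label{eq: sector bounds}
        \|b\psi_A\|_2,\ \|b\psi_A'\|_2\le CM\sigma,\qquad\|\psi_A-\xi_A\|_2,\ \|\psi_A'-\xi_A'\|_2\le CM^2\sigma.
    \end{equation}
    Since $r^*\xi_A=0$ and $\|r\|\le\sigma$, it follows that
    \begin{align*}
        \langle b\psi_A',r^*\psi_A\rangle\approx0,\qquad\langle r\psi_A',b\psi_A\rangle\approx\langle\xi_A'y,b\psi_A\rangle.
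    \end{align*}
    As $P_A\xi_A=\xi_A$, we can decompose
    \begin{align*}
        \psi_A=\xi_A+P_A(\psi_A-\xi_A)+(1-P_A)\psi_A.
    \end{align*}
    By \eqref{eq: bim 2} and \eqref{eq: sector bounds}, the contribution of the middle term is
    \begin{align*}
        \langle P_A(b\xi_A'y),\psi_A-\xi_A\rangle\approx0.
    \end{align*}
    For the last term, we write $\prod_{j\in A}F_j-\prod_{j\in A}E_j$ as a telescoping sum in which each term has a factor $F_j-E_j$. The conditional expectations involved commute and are contractions of $L^3$. Lemma~\ref{lemma: boundary letters} thus gives $\|(1-P_A)\psi_A\|_3\le CM^2\|b\|_3$, and the contribution of this term is $\approx0$ by \eqref{eq: bim 3}.

    \textit{Step 3: the main term.} We have $E_{A^c}(y)=y$ if $I\subseteq A$, and $E_{A^c}(y)=0$ otherwise. By \eqref{eq: sectors}, Step 2 and \eqref{eq: bim 1},
    \begin{align*}
        \varphi(yR)\approx\sum_{A\ne\varnothing}\langle\xi_A'y,b\xi_A\rangle=\|y\|_2^2\sum_{A\supseteq I}\langle\xi_A',\xi_A\rangle=\|y\|_2^2\,\langle P_I\psi',\Xi P_I\psi\rangle,
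    \end{align*}
    where the last equality uses $\Xi\Pi_j=\Xi P_j$. Finally, $\|P_I\psi'\|_2\le M$, and $\|(1-\Xi)P_I\psi\|_2\le CM^2\sigma$ by Lemma~\ref{lemma: boundary letters}. Since $\langle P_I\psi',P_I\psi\rangle=\varphi(E_I(R)^2)$, we get \eqref{eq: SD goal}.
\end{proof}

\section{Boundedness of the compressed resolvent}\label{sec: resolvent}

The trivial bound $M(z)\le1/\eta$ is too weak to give the optimal rate. This section replaces it with the following.

\begin{proposition}\label{prop: resolvent}
    There exists $\kappa\in(0,1/80]$, depending only on $L$, with the following property. For every $\alpha\in(0,1]$, there are $\delta\in(0,1]$ and $K\ge1$, depending only on $L$ and $\alpha$, such that
    \begin{align*}
        M(z)\le K\qquad\text{whenever }\im z\ge K\varepsilon,
    \end{align*}
    for every array with $\max_k\|b_k\|\le\delta$ whose profile satisfies one of the conditions
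    \begin{equation}\label{eq: regimes}
        \text{\rm(a)}\ \ \min_{j\in[L]}v_{\{j\}}\ge\alpha,\qquad\qquad\text{\rm(b)}\ \ v_{[L]}\ge1-\kappa^2.
    \end{equation}
\end{proposition}

For tensor powers, (b) means that the $a_k$'s are almost centered, and (a) that they are not. The two cases call for different arguments.

\subsection{Words of length one}

We begin by reducing the problem to a bound on $M_0$.

\begin{lemma}\label{lemma: length one}
    Assume that $\max_k\|b_k\|\le\delta\le1$ and $4\delta M\le1$. Then $M\le4M_0$, and
    \begin{align*}
        \|W_iRP_j\|\le C(M+M^2)\qquad\text{for all }i,j\in[L].
    \end{align*}
\end{lemma}
\begin{proof}
    Fix $k$ and $i$, and write $\Pi:=\Pi_{k,i}$. Multiplication identifies $L^2(\A)$ with $\K''\otimes\K_k$, where $\K''$ is the span of the words that do not end with $k$. Applying the inclusion $\K''\otimes\K_k\subset L^2(\A)\otimes\K_k$ in leg $i$ defines an isometry $V:H\to H\otimes\K_k$, which detaches the last letter of that leg when this letter is $k$. We have $V\Pi=(P_i\otimes1)V$, and $Vb_l=(b_l\otimes1)V$ for $l\ne k$. By \eqref{eq: bimodule}, the operator $Z:=Vb_k-(b_k\otimes1)V$ satisfies $Z=(\Pi\otimes1)Z\Pi$, and clearly $\|Z\|\le2\delta$. Thus $VR=(R\otimes1)V+(R\otimes1)ZR$. Multiplying by $P_i\otimes1$, we get
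    \begin{equation}\label{eq: detach}
        V\Pi R=(P_iR\otimes1)V+(P_iR\Pi\otimes1)Z\,\Pi R.
    \end{equation}

    Let $T$ be $P_j$ or $\Pi_{k,j}$. Whether or not $j=i$, we have $VT=(T\otimes1)VT$. Hence \eqref{eq: detach} gives $\|\Pi RT\|\le\|P_iRT\|+2\delta M\|\Pi RT\|$, so that $\|\Pi RT\|\le2\|P_iRT\|$. The same holds for $R^*$, and therefore
    \begin{align*}
        \|\Pi_{k,i}R\Pi_{k,j}\|\le2\|\Pi_{k,j}R^*P_i\|\le4\|P_jR^*P_i\|\le4M_0.
    \end{align*}

    For the second claim, let $w\in\ran P_j$ be a unit vector and $\chi_k:=(\Pi_{k,i}-P_i)Rw$. Apply \eqref{eq: detach} to $w$ and project onto $H\otimes\K_k^\circ$. This projection maps $V\xi$ to $VQ^r_{k,i}\xi$. Using also $\|ZP_i\xi\|_2\le2\|b_kP_i\xi\|_2$, we obtain
    \begin{align*}
        \|\chi_k\|_2\le M\|Q^r_{k,i}w\|_2+2M\|b_kP_iRw\|_2+2\delta M\|\chi_k\|_2.
    \end{align*}
    The last term can be absorbed in the left-hand side. The projections $(Q^r_{k,i})_k$ are mutually orthogonal, so Lemma~\ref{lemma: Khintchine} yields $(\sum_k\|\chi_k\|_2^2)^{1/2}\le C(M+M^2)$. We conclude since $W_iRw=P_iRw+\sum_k\chi_k$ is an orthogonal sum.
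\end{proof}

\subsection{The noncentered case}

The next lemma provides the approximate dual system. Its error is of order $\varepsilon$ in operator norm, even though the summands may be much larger than $\varepsilon$.

\begin{lemma}\label{lemma: dual}
    Assume that $\max_k\|b_k\|\le1$ and $v_{\{j\}}\ge\alpha$. Then there is a contraction $r$ on $H$, acting only on the $j$-th leg, such that
    \begin{align*}
        r^*P_j=0,\qquad\Big\|[r^*,S]-\frac\alpha2P_j\Big\|\le\frac{C\varepsilon}{\alpha^2}.
    \end{align*}
\end{lemma}
\begin{proof}
    Let $\theta:=4\varepsilon/\alpha^2$ and $y_k:=D_{\{j\}}(b_k\1_{|b_k|\le\theta})$. Then $\|y_k\|\le2\theta$ and $\sum_k\|y_k\|_2^2\le1$. Since $\sum_k\|b_k\1_{|b_k|>\theta}\|_2^2\le\varepsilon/\theta$, the Cauchy--Schwarz inequality gives
    \begin{align*}
        \gamma:=\sum_k\varphi(b_ky_k)\ge v_{\{j\}}-\sqrt{\varepsilon/\theta}\ge\alpha/2.
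    \end{align*}
    Define $r:=\sum_k\rho(y_k)(1-Q^r_{k,j})$. The $k$-th term has norm at most $\|y_k\|_2$, and its range lies in $\ran Q^r_{k,j}$. Hence $\|r\|\le1$ and $r^*P_j=0$. Write $P:=P_j$ and $\Pi_k^\circ:=\Pi_{k,j}-P$. As $\rho(y_k)$ commutes with $S$, formula \eqref{eq: commutator Q} gives
    \begin{align*}
        [S,r]=\sum_kY_k,\qquad Y_k:=\rho(y_k)\big(\Pi_k^\circ b_kP-Pb_k\Pi_k^\circ\big).
    \end{align*}
    The range of $Y_k$ lies in that of $P+\Pi_k^\circ$. Since $P\rho(y_k)P=0$, we have $PY_k=E_j(b_ky_k)P$. The element $E_j(b_ky_k)\in\M_k$ has operator norm at most $2\theta$ and $L^2$-norm at most $2\theta\|b_k\|_2$. Applying Lemma~\ref{lemma: Khintchine} to the centered versions of these elements, we get $\|\sum_kPY_k-\gamma P\|\le C\theta$. Moreover, the $\Pi_k^\circ$'s are mutually orthogonal, so the same lemma gives, for $\xi\in H$,
    \begin{align*}
        \Big\|\sum_k\Pi_k^\circ Y_k\xi\Big\|_2^2\le4\theta^2\sum_k\big(\|b_kP\xi\|_2+\|\Pi_k^\circ\xi\|_2\big)^2\le C\theta^2\|\xi\|_2^2.
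    \end{align*}
    Thus $\|[S,r]-\gamma P\|\le C\theta$. It remains to take adjoints and multiply $r$ by $\alpha/(2\gamma)\le1$.
\end{proof}

We turn this commutator estimate into a norm bound by means of the following fact.

\begin{lemma}\label{lemma: Lyapunov}
    Let $f$ be a bounded operator on a Hilbert space such that $h:=-\im f$ is positive and invertible. If $f^*hf\le h$, then $\|f\|\le1$.
\end{lemma}
\begin{proof}
    For a vector $u$, let $u_t:=e^{-\ii tf}u$. Then $\frac{\mathrm d}{\mathrm dt}\|u_t\|^2=-2\langle u_t,hu_t\rangle$. Hence $u_t\to0$ and $\|u\|^2=2\int_0^\infty\langle u_t,hu_t\rangle\dd t$. Applying this to $fu$, for which $(fu)_t=fu_t$, we find that
    \begin{equation*}
        \|fu\|^2=2\int_0^\infty\langle u_t,f^*hfu_t\rangle\dd t\le\|u\|^2.\qedhere
    \end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: resolvent} in case {\rm(a)}]
    Let $\gamma:=\alpha/2$, and assume that $\eta$ is at least the error bound $C\varepsilon/\alpha^2$ of Lemma~\ref{lemma: dual}. Fix $j$ and take $r$ from that lemma. Then
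    \begin{equation}\label{eq: dual resolvent}
        [r^*,R]=\gamma RP_jR+RTR,\qquad\text{where }\|T\|\le\eta.
    \end{equation}
    Consider $g_j:=P_jRP_j$ as an operator on $\ran P_j$, where $h:=-\im g_j=\eta P_jR^*RP_j$ is positive and invertible. For $u\in\ran P_j$, we have $r^*u=0$, and \eqref{eq: dual resolvent} gives
    \begin{align*}
        \gamma\|Rg_ju\|_2\le\|r^*Ru\|_2+\|RTRu\|_2\le2\|Ru\|_2.
    \end{align*}
    In other words, $\gamma^2g_j^*hg_j\le4h$. Lemma~\ref{lemma: Lyapunov} with $f=\gamma g_j/2$ shows that $\|g_j\|\le2/\gamma$. This holds for every $j$.

    Now let $i\ne j$ and $Y:=P_jRP_i$. Since $r$ commutes with $P_i$, compressing \eqref{eq: dual resolvent} by $P_i$ and using \eqref{eq: Ward} gives
    \begin{align*}
        \gamma\|P_iRP_jRP_i\|\le\|[r^*,g_i]\|+\|P_iRTRP_i\|\le3\|g_i\|\le6/\gamma.
    \end{align*}
    On the other hand, $Y^*Y=P_iRP_jRP_i+2\ii\eta\,P_iR^*RP_j\,Y$. By \eqref{eq: Ward} again, we get $\|Y\|^2\le6/\gamma^2+4\|Y\|/\gamma$, and so $\|Y\|\le6/\gamma$. We have shown that $M_0\le12/\alpha$.

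    Take $\delta\le\alpha/240$. By Lemma~\ref{lemma: length one}, $M\le60/\alpha$ implies $M\le48/\alpha$. Since $M$ is continuous and tends to zero as $\eta\to\infty$, we conclude that $M\le48/\alpha$ for all $\eta\ge C\varepsilon/\alpha^2$.
\end{proof}

\subsection{The almost centered case}

Here the components $D_{\{j\}}b_k$ may vanish, and Lemma~\ref{lemma: dual} is of no use. We show instead that every block $P_iRP_j$ almost solves the equation of the semi-circle law.

\begin{lemma}\label{lemma: centered}
    Let $\kappa\in(0,1/80]$. Assume that $v_{[L]}\ge1-\kappa^2$, $\max_k\|b_k\|\le\kappa$, $\eta\ge\varepsilon/\kappa^3$ and $M(z)\le20$. Then
    \begin{align*}
        \|(z-G)P_iRP_j-P_iP_j\|\le C\kappa\qquad\text{for all }i,j\in[L].
    \end{align*}
\end{lemma}
\begin{proof}
    Let $\theta:=\varepsilon/\kappa^2\le\kappa\eta$ and $\mathcal G:=\{k:\|b_k\|_2\le\theta\}$. Set $y_k:=D_{[L]}(b_k\1_{|b_k|\le\theta})$ for $k\in\mathcal G$, and $y_k:=0$ otherwise. In both cases, $\|b_k-y_k\|_2^2\le\|b_k-D_{[L]}b_k\|_2^2+\|b_k\|_3^3/\theta$. Hence
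    \begin{equation}\label{eq: y bounds}
        \|y_k\|\le2^L\min(\theta,\kappa),\qquad\|y_k\|_2\le\|b_k\|_2,\qquad\sum_k\|b_k-y_k\|_2^2\le2\kappa^2.
    \end{equation}
    Fix unit vectors $u\in\ran P_i$ and $w\in\ran P_j$, and let $u_k:=(1-p_k)u$. Since $zR-1=SR$, we must prove that
    \begin{equation}\label{eq: centered goal}
        \langle Su,Rw\rangle=G\langle u,Rw\rangle+O(\kappa).
    \end{equation}

    \textit{Step 1: removing one summand.} The vector
    \begin{align*}
        Su-\sum_ky_ku_k=\sum_k(b_k-y_k)u+\sum_ky_kp_ku
    \end{align*}
    lies in $\ran W_i$ and has norm $O(\kappa)$. For the first sum, this follows from Lemma~\ref{lemma: Khintchine} and \eqref{eq: y bounds}. The terms of the second sum are orthogonal, since the $i$-th leg of $y_kp_ku$ is the single letter $k$, and $\sum_k\|p_ku\|_2^2\le L$. By Lemma~\ref{lemma: length one}, the inner product of this vector with $Rw$ is $O(\kappa)$.

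    Let $R_k:=(z-S+b_k)^{-1}\in\M^{(k)}$, so that $R-R_k=R_kb_kR=Rb_kR_k$. The vector $y_ku_k$ begins with $k$ in every leg, whereas the $j$-th leg of $R_kw$ does not contain this letter. These two vectors are therefore orthogonal, and we get
    \begin{equation}\label{eq: phi k}
        \langle Su,Rw\rangle=\sum_{k\in\mathcal G}\langle\zeta_k,Rw\rangle+O(\kappa),\qquad\zeta_k:=b_kR_k^*y_ku_k.
    \end{equation}
    For $k\in\mathcal G$, we have $\|b_kR_k\|_2\le\theta\|R_k\|_2$ by \eqref{eq: product norm}. Thus $\|R_k\|_2\le\|R\|_2+\kappa\|R_k\|_2$, and $\|E_i(R-R_k)\|_2\le\theta\|P_iR\|\|R_k\|_2$. Using \eqref{eq: Ward}, we deduce that
    \begin{equation}\label{eq: R k}
        \|R_k\|_2\le C\eta^{-1/2},\qquad\|E_i(R_k)\|_2\le C,\qquad|\varphi(R_k)-G|\le C\kappa.
    \end{equation}

    \textit{Step 2: the part of $\zeta_k$ that is almost orthogonal in $k$.} Fix $k\in\mathcal G$, and write $R_k^*=\sum_{A\subseteq[L]}X_A$ with $X_A:=D_A(R_k^*)$. The element $X_A$ acts only on the legs of $A$. If $c\in\M_k$ satisfies $E_l(c)=0$ for all $l\in A$, then $cu_k$ begins with $k$ in these legs. By \eqref{eq: compression 2} and \eqref{eq: product norm},
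    \begin{equation}\label{eq: triple norm}
        \|X_Acu_k\|_2=\|X_A\|_2\|c\|_2\|u_k\|_2.
    \end{equation}
    The vector $X_Ay_ku_k$ does not begin with $k$ in any leg of $A$, and $E_A(b_k^2)$ commutes with $X_A$. By \eqref{eq: compression 1} and \eqref{eq: triple norm},
    \begin{align*}
        \|b_kX_Ay_ku_k\|_2=\|X_AE_A(b_k^2)^{1/2}y_ku_k\|_2\le\|X_A\|_2\|b_k\|_2\|y_k\|.
    \end{align*}
    Summing over $A$, we get $\|\zeta_k\|_2\le C\theta\eta^{-1/2}\|b_k\|_2$.

    The $i$-th leg of $u_k$ is empty, so that of $\zeta_k$ is either empty or ends with $k$. Therefore
    \begin{align*}
        \zeta_k=Q^r_{k,i}\zeta_k+p_kP_i\zeta_k+\zeta_k^0,\qquad\zeta_k^0:=(1-p_k)P_i\zeta_k.
    \end{align*}
    Since $\sum_kQ^r_{k,i}\le1$ and $\sum_kp_k\le L$, the Cauchy--Schwarz inequality and \eqref{eq: Ward} give
    \begin{equation}\label{eq: orthogonal part}
        \Big|\sum_{k\in\mathcal G}\langle\zeta_k-\zeta_k^0,Rw\rangle\Big|\le C\Big(\sum_{k\in\mathcal G}\|\zeta_k\|_2^2\Big)^{1/2}\|Rw\|_2\le\frac{C\theta}{\eta}\le C\kappa.
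    \end{equation}

    \textit{Step 3: the remaining part.} If $i\in A$, then $P_ib_kX_Ay_ku_k=0$. If $i\notin A$, we apply \eqref{eq: compression 1} first in the legs of $A$ and then in those of $A^c$. This gives
    \begin{align*}
        \zeta_k^0=\sum_{A\not\ni i}X_A\,c_{k,A}\,u_k,\qquad c_{k,A}:=E_{A^c}\big(E_A(b_k)y_k\big).
    \end{align*}
    Suppose that $A\ne\varnothing$. Then $E_l(c_{k,A})=0$ for $l\in A$, and $E_A(b_k)=E_A(b_k-y_k)$. The element $c_{k,A}$ is the partial inner product of $y_k$ with $E_A(b_k)$ over the legs of $A^c$, so $\|c_{k,A}\|_2\le\|b_k-y_k\|_2\|y_k\|_2$. Moreover, $\|X_A\|_2\le\|E_i(R_k)\|_2\le C$ because $i\notin A$. By \eqref{eq: triple norm} and \eqref{eq: y bounds}, the terms with $A\ne\varnothing$ have total norm $O(\kappa)$ after summation over $k$.

    The term $A=\varnothing$ equals $\overline{\varphi(R_k)}\,\varphi(b_ky_k)\,(u-p_ku)$. By \eqref{eq: y bounds}, we have
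    \begin{align*}
        |\varphi(b_ky_k)|\le\|b_k\|_2^2,\qquad\sum_k\varphi(b_ky_k)=1+O(\kappa),\qquad\sum_k\|b_k\|_2^2\|p_ku\|_2\le\kappa\sqrt L.
    \end{align*}
    Together with \eqref{eq: R k}, this shows that $\sum_{k\in\mathcal G}\zeta_k^0-\overline Gu$ has norm $O(\kappa)$. This vector lies in $\ran P_i$, so its inner product with $Rw$ is $O(\kappa)$ as well. Now \eqref{eq: centered goal} follows from \eqref{eq: phi k} and \eqref{eq: orthogonal part}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: resolvent} in case {\rm(b)}]
    Choose $\kappa\le1/80$ so that the error in Lemma~\ref{lemma: centered} is at most $1/10$, and take $\delta\le\kappa$. We claim that $M(z)<20$ whenever $\im z\ge\varepsilon/\kappa^3$. Otherwise, by continuity, this region contains a vertical half-line $\Gamma=\{x+\ii\eta:\eta\ge\eta_0\}$ such that $M\le20$ on $\Gamma$ and $M(x+\ii\eta_0)=20$. Testing Lemma~\ref{lemma: centered} against the vector $\1$, we get
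    \begin{equation}\label{eq: quadratic}
        |G^2-zG+1|\le1/10\qquad\text{on }\Gamma.
    \end{equation}

    Let us check that $|G|<3$ on $\Gamma$. As $G\to0$ at infinity, it suffices to show that $|G|$ omits one of the values $1$ and $3$. If $|x|\ge3$, then $|G|=1$ would give $|G^2-zG+1|\ge|z|-2\ge1$, contradicting \eqref{eq: quadratic}. If $|x|<3$, suppose that $G=3e^{-\ii t}$ at some point of $\Gamma$, where $0<t<\pi$ since $\im G<0$. Dividing \eqref{eq: quadratic} by $|G|$, we obtain
    \begin{align*}
        \Big|z-\frac{10}{3}\cos t+\frac{8\ii}{3}\sin t\Big|\le\frac1{30}.
    \end{align*}
    The imaginary part gives $\sin t\le1/80$. The real part then gives $|x|>3$, a contradiction.

    It follows from \eqref{eq: quadratic} that $|z-G|\ge3/10$ on $\Gamma$. Lemma~\ref{lemma: centered} then yields $M_0\le\frac{10}{3}\cdot\frac{11}{10}<4$, and Lemma~\ref{lemma: length one} yields $M<16$ on $\Gamma$. This contradicts the choice of $\eta_0$.
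\end{proof}

\section{Proof of Theorem~\ref{th: main}}\label{sec: proof}

\subsection{Arrays with small summands}

For a probability measure $\mu$ and $\im z>0$, let
\begin{align*}
    U_\mu(z):=\int\arg(z-t)\dd\mu(t),
\end{align*}
where the argument takes values in $(0,\pi)$. We use the following form of the classical smoothing inequality; compare \cite{Bai}.

\begin{lemma}\label{lemma: smoothing}
    If $\nu$ has a density bounded by $K$, then for every $\eta>0$,
    \begin{align*}
        \Delta(\mu,\nu)\le\sup_{x\in\R}|U_\mu(x+\ii\eta)-U_\nu(x+\ii\eta)|+7K\eta.
    \end{align*}
\end{lemma}
\begin{proof}
    Let $f$ be the difference of the distribution functions of $\mu$ and $\nu$. Then $\frac1\pi(U_\nu-U_\mu)(\cdot+\ii\eta)$ is the convolution $f_\eta$ of $f$ with the Cauchy law of scale $\eta$, which gives mass $2/3$ to $[-\sqrt3\eta,\sqrt3\eta]$. If $f(x_0)>0$, then $f\ge f(x_0)-2\sqrt3K\eta$ on $[x_0,x_0+2\sqrt3\eta]$, and so
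    \begin{align*}
        f_\eta(x_0+\sqrt3\eta)\ge\tfrac23\big(f(x_0)-2\sqrt3K\eta\big)-\tfrac13\Delta(\mu,\nu).
    \end{align*}
    The case $f(x_0)<0$ is symmetric. Taking the supremum over $x_0$, we get $\Delta(\mu,\nu)\le3\sup|f_\eta|+4\sqrt3K\eta$.
\end{proof}

\begin{proposition}\label{prop: small summands}
    Let $\alpha,\kappa,\delta,K$ be as in Proposition~\ref{prop: resolvent}, and let $v,w$ be profiles that both satisfy {\rm(a)} or both satisfy {\rm(b)} in \eqref{eq: regimes}. Then $\mu_v$ has a density bounded by $K$. Moreover, every array with profile $w$ and $\max_k\|b_k\|\le\delta$ satisfies
    \begin{align*}
        \Delta(\mu_S,\mu_v)\le CK^3\Big(\varepsilon+\sum_{I\in\PL}|v_I-w_I|\Big).
    \end{align*}
\end{proposition}
\begin{proof}
    Let $(b_k')_{k\in[N]}$ be the array with profile $v$ from Proposition~\ref{prop: model}, and let $S'$ be its sum. For large $N$, we have $\max_k\|b_k'\|\le\delta$, and $\varepsilon':=\sum_k\|b_k'\|_3^3\le2^L/\sqrt N$. By Proposition~\ref{prop: resolvent}, the Cauchy transform of $\mu_{S'}$ is bounded by $K$ when $\im z\ge K\varepsilon'$. Letting $N\to\infty$, we see that the Cauchy transform of $\mu_v$ is bounded by $K$ on the upper half-plane. The first claim follows by Stieltjes inversion.

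    Take $N$ so large that also $\varepsilon'\le\varepsilon$, and realize both arrays over the free product of the $n+N$ underlying algebras. For $t\in[0,\pi/2]$, the variables $(\cos t)b_k$ and $(\sin t)b_k'$ together form an array with sum
    \begin{align*}
        S_t:=(\cos t)S+(\sin t)S'
    \end{align*}
    and profile $(\cos^2t)w+(\sin^2t)v$. Let $\im z=2K\varepsilon$ and $R_t:=(z-S_t)^{-1}$. Proposition~\ref{prop: resolvent} gives $M(z)\le K$ for this array. Summing Proposition~\ref{prop: SD} over each of the two groups of summands, we get, for $0<t<\pi/2$,
    \begin{align*}
        \varphi(SR_t)&=\cos t\sum_Iw_I\,\varphi\big(E_I(R_t)^2\big)+O(K^3\varepsilon),\\
        \varphi(S'R_t)&=\sin t\sum_Iv_I\,\varphi\big(E_I(R_t)^2\big)+O(K^3\varepsilon).
    \end{align*}
    By traciality, $\frac{\mathrm d}{\mathrm dt}\varphi(\log(z-S_t))=\sin t\,\varphi(SR_t)-\cos t\,\varphi(S'R_t)$, where $\log$ is the principal branch. Since $\|E_I(R_t)\|\le K$, it follows that
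    \begin{align*}
        \Big|\frac{\mathrm d}{\mathrm dt}\varphi\big(\log(z-S_t)\big)\Big|\le K^2\sum_I|v_I-w_I|+CK^3\varepsilon.
    \end{align*}
    We integrate over $t$, take imaginary parts, and let $N\to\infty$. This bounds $|U_{\mu_S}(z)-U_{\mu_v}(z)|$ by $\pi/2$ times the right-hand side, uniformly in $\re z$. Lemma~\ref{lemma: smoothing} with $\eta=2K\varepsilon$ finishes the proof.
\end{proof}

\subsection{Truncation}

Let $(b_k)$ be any array, with sum $S$ and profile $v$. For $t>0$, denote
\begin{align*}
    \beta:=\sum_k\varphi(b_k^2\1_{|b_k|>t}),\qquad\hat b_k:=b_k\1_{|b_k|\le t},\qquad\tilde b_k:=\hat b_k-\varphi(\hat b_k).
\end{align*}
Let $\tilde S:=\sum_k\tilde b_k$, $m:=\sum_k\varphi(\hat b_k)$ and $\tilde v_I:=\sum_k\|D_I\tilde b_k\|_2^2$.

\begin{lemma}\label{lemma: truncation}
    We have
    \begin{align*}
        \Delta(\mu_S,\mu_{\tilde S+m})\le\frac\beta{t^2},\qquad\sum_k|\varphi(\hat b_k)|\le\frac\beta t,\qquad\sum_I\tilde v_I\le1-\beta,\qquad\sum_I|\tilde v_I-v_I|\le C\beta.
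    \end{align*}
\end{lemma}
\begin{proof}
    Recall the rank inequality \cite[Section 3]{BV}: if $x,y$ are self-adjoint operators affiliated with $\M$, and $e\in\M$ is a projection with $(x-y)e=0$, then $\Delta(\mu_x,\mu_y)\le\varphi(1-e)$. Taking $1-e=\bigvee_k\1_{|b_k|>t}$ gives the first bound. Let $d_k:=b_k-\hat b_k$. The second bound follows from $|\varphi(\hat b_k)|\le\|d_k\|_1\le\|d_k\|_2^2/t$, and the third from $\|\tilde b_k\|_2^2\le\|b_k\|_2^2-\|d_k\|_2^2$. For the last one, we write, for $I\ne\varnothing$,
    \begin{align*}
        \|D_Ib_k\|_2^2-\|D_I\tilde b_k\|_2^2=\|D_Id_k\|_2^2+2\varphi\big(d_k\,D_I\hat b_k\big),
    \end{align*}
    and note that $|\varphi(d_k\,D_I\hat b_k)|\le2^Lt\|d_k\|_1\le2^L\|d_k\|_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th: general}]
    Let $c_L:=\kappa^2/2$, and take $\delta,K$ from Proposition~\ref{prop: resolvent} with $\alpha/2$ in place of $\alpha$. In this proof, constants may also depend on $\alpha$. Let $\Lambda:=\sum_k\varphi(\min(b_k^2,|b_k|^3))$. Since $\Delta\le1$, we may assume that $\Lambda$ is smaller than any given constant.

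    We truncate at $t=\delta/4$. Then $\beta\le\Lambda/t$, $\|\tilde b_k\|\le\delta/2$ and $\sum_k\|\tilde b_k\|_3^3\le8\Lambda$. By Lemma~\ref{lemma: truncation}, $m=O(\Lambda)$ and $s:=(\sum_I\tilde v_I)^{1/2}=1+O(\Lambda)$; in particular, $s\ge1/2$. Thus $(\tilde b_k/s)$ is an array bounded by $\delta$, with $\varepsilon\le64\Lambda$, and its profile is $w=v+O(\Lambda)$. For small $\Lambda$, assumption \eqref{eq: nondegenerate} shows that $v$ and $w$ satisfy the same condition in \eqref{eq: regimes}, with $\alpha/2$ in place of $\alpha$. Proposition~\ref{prop: small summands} gives $\Delta(\mu_{\tilde S/s},\mu_v)=O(\Lambda)$.

    Since $\mu_v$ has a bounded density and is supported in $[-2\sqrt L,2\sqrt L]$, its image under $x\mapsto sx+m$ is at Kolmogorov distance $O(\Lambda)$ from $\mu_v$. Hence $\Delta(\mu_{\tilde S+m},\mu_v)=O(\Lambda)$, and we conclude by the first bound of Lemma~\ref{lemma: truncation}.
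\end{proof}

\begin{remark}\label{rem: counterexample}
    Without assumption \eqref{eq: nondegenerate}, the bound of Theorem~\ref{th: general} cannot hold with a constant depending only on $L$. Let $L=2$, and let $x,s_1,\ldots,s_N$ be free, where $x$ is uniformly distributed on $\{-1,1\}$ and the $s_k$'s have law $\mu_{sc}$. For small $t>0$, consider the array formed by $t\,x\otimes\1$ and the variables $\sqrt{(1-t^2)/N}\,\1\otimes s_k$. Its sum is at most $2\sqrt{1-t^2}+t$. On the other hand, $\mu_v=t\mu_{sc}*\sqrt{1-t^2}\,\mu_{sc}$ has mass of order $t^{3/2}$ to the right of this point. Hence $\Delta(\mu_S,\mu_v)\ge ct^{3/2}$, whereas $\sum_k\|b_k\|_3^3\le2t^3$ for large $N$.
\end{remark}

\subsection{Proof of Theorem~\ref{th: main} and its corollaries}

\begin{proof}[Proof of Theorem~\ref{th: main}]
    By Lemma~\ref{lemma: dichotomy}, condition \eqref{eq: nondegenerate} holds with $\alpha=(2^{-L}c_L)^{L-1}$. Therefore \eqref{eq: main upper} follows from Theorem~\ref{th: general}.

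    To prove \eqref{eq: main lower}, write $\Delta:=\Delta(\mu_{S_n},\mu_v)$ and truncate at $t=\sqrt{18L}$. By Lemma~\ref{lemma: truncation}, $\Delta(\mu_{\tilde S+m},\mu_v)\le\Delta+\beta/t^2$. The function $f(x)=\min(x^2,4L)$ has total variation $8L$, and $\int f\dd\mu_v=1$ by Proposition~\ref{prop: model}. As $m^2\le\beta^2/t^2\le\beta/t^2$, we get
    \begin{align*}
        1-8L\Big(\Delta+\frac\beta{t^2}\Big)\le\varphi\big(f(\tilde S+m)\big)\le\varphi(\tilde S^2)+m^2\le1-\beta+\frac\beta{t^2}.
    \end{align*}
    Since $(8L+1)/t^2\le1/2$, this gives $\beta\le16L\Delta$. Hence $\Delta(\mu_{\tilde S+m},\mu_v)$, $|m|$ and $\sum_I|\tilde v_I-v_I|$ are all $O(\Delta)$. Moreover, $\|\tilde S\|\le C$ by Lemma~\ref{lemma: Khintchine}, so that
    \begin{align*}
        \varphi(\tilde S^4)=m_4(v)+O(\Delta)=m_4(\tilde v)+O(\Delta).
    \end{align*}
    Lemma~\ref{lemma: moments} now yields $\sum_k\varphi(\tilde b_k^4)\le C\Delta+3\max_k\varphi(b_k^2)$. Finally,
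    \begin{align*}
        \sum_k\varphi\big(\min(b_k^2,b_k^4)\big)\le\beta+\sum_k\varphi(\hat b_k^4)\le\beta+8\sum_k\varphi(\tilde b_k^4)+8\sum_k|\varphi(\hat b_k)|^4,
    \end{align*}
    and the last sum is at most $(\beta/t)^4\le\beta$. This proves \eqref{eq: main lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: iid}]
    The profile $v$ does not depend on $n$, and the sum in \eqref{eq: main upper} equals $\varphi(\min(b^2,|b|^3/\sqrt n))$. This tends to zero by dominated convergence, and it is at most $\varphi(|b|^{2+s})n^{-s/2}$. If $a$ is bounded, then by Lemma~\ref{lemma: Khintchine} both $\mu_{S_n}$ and $\mu_v$ are supported in $[-T,T]$, where $T:=2\sqrt L+L\|b\|$. By Lemma~\ref{lemma: moments} and an integration by parts,
    \begin{equation*}
        \frac{|\varphi(b^3)|}{\sqrt n}=\Big|\int x^3\dd(\mu_{S_n}-\mu_v)\Big|\le2T^3\,\Delta(\mu_{S_n},\mu_v).\qedhere
    \end{equation*}
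\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: Lindeberg}]
    For $0<t\le1$ and $x\in\R$, we have
    \begin{align*}
        \min(x^2,|x|^3)\le tx^2+x^2\1_{|x|>t},\qquad x^2\1_{|x|>t}\le t^{-2}\min(x^2,x^4).
    \end{align*}
    The first inequality and \eqref{eq: main upper} show that Lindeberg's condition is sufficient. The second and \eqref{eq: main lower} show that it is necessary.
\end{proof}

\end{document}
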